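\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \CC {{\mathbb C}}
\def \a {{\mathfrak a}}
\def \b {{\mathfrak b}}
\def \g {{\mathfrak g}}
\def \h {{\mathfrak h}}
\def \wg {\widehat{\mathfrak g}}

\begin{document}

\title{Vertex Operators and Fusion\\of Higher Level Weyl Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that, for a simply-laced Lie algebra, the fusion
product of level $k$ Weyl modules is a level $k$ Weyl module. This is the
theorem of Feigin, Kirillov and Loktev, with its hypothesis removed. The
character theory of Demazure modules is replaced by one explicit vector, so
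that only their classical defining relations are needed. A brief derivation
of the same authors' dimension formula for two-variable currents is included.
\end{abstract}

\maketitle

\section*{Introduction}

The geometric picture behind this note is the following. Place Schubert
varieties of the affine Grassmannian at several points of a line and let the
points collide. Their product then degenerates to a single Schubert variety.
On the algebraic side, Schubert varieties correspond to the {\em Demazure
modules} $D(k,\lambda)$, and collision corresponds to the {\em fusion product}
of \cite{FL1}.

Feigin, Kirillov and Loktev \cite{FKL} attached to the Weyl module
$W(\lambda)$ of \cite{CP} its higher level versions $W(\lambda)^{[k]}$. Their
main structural result \cite[Theorem~2.14]{FKL} is that in the simply-laced
case
\begin{equation}\label{main}
W(\lambda^1)^{[k]} * \dots * W(\lambda^n)^{[k]}(z_1,\dots,z_n)
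\cong W(\lambda^1+\dots+\lambda^n)^{[k]},
\end{equation}
provided that $\dim W(\lambda)=\dim D(1,\lambda)$ for all dominant $\lambda$.
This hypothesis was verified for $sl_r$ in \cite{CL}, and in general by Fourier
and Littelmann \cite{FoL2}, who also proved the fusion theorem for Demazure
modules. Chari and Venkatesh \cite{CV} later simplified the verification.

The resulting proof of \eqref{main} rests on two substantial theorems. One is
Mathieu's presentation of a Demazure module by generators and relations
\cite{M}. The other is the multiplicativity of $\dim D(k,\lambda)$ in
$\lambda$. The latter is the key step in \cite{FKL} and in \cite{FoL2}. It was
obtained in \cite{FoL1} from the Kumar--Mathieu character formula, by a
calculation with Demazure operators for the extended affine Weyl group. Zhu
\cite{Z} obtained it from the cohomology of a flat family of convolution
varieties.

Here we show that the second theorem is not needed. The presentation makes the
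fusion product a quotient of $D(k,\lambda)$, so what is missing is an upper
bound for $\dim D(k,\lambda)$. To get it, we apply one exponential of the
Heisenberg algebra to the cyclic vector. The result is a highest weight vector
supported at $z_1,\dots,z_n$, and the bound follows by taking leading terms.
In this way \eqref{main}, its hypothesis and the multiplicativity of dimensions
are proved at once.

We do not reprove Mathieu's theorem. It is the only deep fact that we use for
\eqref{main}, and it concerns a single Demazure module, with no reference to
products. The conditional argument of \cite{FKL} does not invoke it, but the
proofs of the hypothesis in \cite{FoL2} and \cite{CV} do.

Section~1 fixes the definitions. Section~2 contains the proof of \eqref{main};
the new step is Proposition~\ref{prp_up}. Section~3 is independent of
Section~2. It treats the other theorem proved in \cite{FKL}, the product
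formula for dimensions in the two-variable case.

\section{Generalities}

\subsection{Higher level modules}

A cyclic module always comes with a chosen generator, and maps between cyclic
modules preserve the generators. Throughout, $k\ge 1$.

\begin{dfn}\cite{FKL}
For a cyclic module $W=U(\a)w$ over a Lie algebra $\a$ put
$W^{[k]}=U(\a)\,w^{\otimes k}\subset W^{\otimes k}$.
\end{dfn}

The $k$-th tensor power of a surjection $W\to W'$ restricts to a surjection
$W^{[k]}\to (W')^{[k]}$.

\subsection{Weyl modules}

Let $\g$ be a simple Lie algebra of type A, D or E, with Cartan and Borel
subalgebras $\h\subset\b$. We identify $\h$ with $\h^*$ by the invariant form
for which roots have square length $2$. For each root $\alpha$ choose a root
vector $e_\alpha$, so that $[e_\alpha,e_{-\alpha}]=\alpha$. Put
$\g[x]=\g\otimes\CC[x]$.

\begin{dfn}
For a dominant weight $\lambda$, the {\em Weyl module} $W(\lambda)$ is the
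universal finite-dimensional $\g[x]$-module generated by a vector $w_\lambda$
with
$$(b\otimes P)\,w_\lambda=\lambda(b)P(0)\,w_\lambda,
\qquad b\in\b,\quad P\in\CC[x].$$
\end{dfn}

This module exists and is graded by the degree in $x$ (see \cite{CP},
\cite{FL2}). In \cite{FKL} it is denoted by $W^1(\lambda)$.

\subsection{Fusion}

For a $\g[x]$-module $W$ and $z\in\CC$, let $W(z)$ be the same space with
$g\otimes P(x)$ acting as $g\otimes P(x+z)$. Fix pairwise distinct
$z_1,\dots,z_n$ and put $\pi=\prod_i(x-z_i)^N$. The Chinese remainder theorem
gives
\begin{equation}\label{crt}
\g\otimes\CC[x]/(\pi)=\a_1\oplus\dots\oplus\a_n,
\qquad \a_i\cong\g\otimes\CC[x]/(x-z_i)^N.
\end{equation}

Let $W_1,\dots,W_n$ be finite-dimensional graded modules, generated by vectors
$w_i$ of degree zero. For large $N$ the algebra \eqref{crt} acts on
$T=W_1(z_1)\otimes\dots\otimes W_n(z_n)$, with $\a_i$ acting on the $i$-th
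factor alone. Hence $w=w_1\otimes\dots\otimes w_n$ generates $T$.

\begin{dfn}\cite{FL1}
Filter $T$ by the subspaces $U(\g[x])_{\le d}\,w$, where $d$ is the total
degree in $x$. The associated graded module is the {\em fusion module}
$W_1*\dots*W_n(z_1,\dots,z_n)$.
\end{dfn}

It has dimension $\prod_i\dim W_i$ and is generated by the class
$\overline w$. If an element of $U(\g[x])$ kills $w$, then its component of
top degree kills $\overline w$.

\section{One-dimensional case}

In this section $\lambda^1,\dots,\lambda^n$ are dominant weights, $\lambda$ is
their sum, and
$$\mathcal F=W(\lambda^1)^{[k]}*\dots*W(\lambda^n)^{[k]}(z_1,\dots,z_n).$$

\subsection{Demazure modules}

Consider the affine algebra $\wg=\g\otimes\CC[x,x^{-1}]\oplus\CC c$, where
$$[a\otimes x^p,b\otimes x^q]=[a,b]\otimes x^{p+q}+p\,\delta_{p+q,0}(a,b)\,c,$$
and its irreducible integrable vacuum module $L_k$ of level $k$. The vacuum
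vector is killed by $\g[x]$. Let $\iota_\lambda$ be the automorphism of $\wg$
that fixes $c$ and acts by
$$e_\alpha\otimes x^p\mapsto e_\alpha\otimes x^{p+(\lambda,\alpha)},\qquad
h\otimes x^p\mapsto h\otimes x^p+\delta_{p,0}\lambda(h)c\quad(h\in\h).$$

\begin{dfn}
The {\em Demazure module} $D(k,\lambda)$ is the $\g[x]$-submodule of the
twisted module $\iota_\lambda^*L_k$ generated by the vacuum vector.
\end{dfn}

Write $K=\iota_\lambda^*L_1$, and let $v\in K$ be the vacuum vector. Integrable
highest weight modules are irreducible \cite[Corollary~10.4]{K}, so
$L_k\cong L_1^{[k]}$. Therefore
\begin{equation}\label{dem}
D(k,\lambda)\cong U(\g[x])\,v^{\otimes k}\subset K^{\otimes k}.
\end{equation}

We quote the presentation of this module in the form given in
\cite[Corollary~1]{FoL2}.

\begin{theorem}\cite{M}\label{thm_m}
The $\g[x]$-module $D(k,\lambda)$ is the quotient of $U(\g[x])$ by the left
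ideal generated by
$$e_\beta\otimes x^s,\qquad h\otimes x^s-\delta_{s,0}\,k\lambda(h),\qquad
(e_{-\beta}\otimes x^s)^{k\max(0,\,(\lambda,\beta)-s)+1},$$
where $\beta$ is a positive root, $h\in\h$ and $s\ge0$. \qed
\end{theorem}

\subsection{Relations in the fusion module}

\begin{prp}\label{prp_sl2}
Let $\mu$ be a dominant weight, $\beta$ a positive root and $l=(\mu,\beta)$.
If $P$ is divisible by $x^s$ and $m>\max(0,l-s)$, then
$(e_{-\beta}\otimes P)^m w_\mu=0$ in $W(\mu)$.
\end{prp}

\begin{proof}
Put $f_j=e_{-\beta}\otimes x^j$, $h_j=\beta\otimes x^j$ and
$F(u)=\sum_{j\ge0}f_ju^j$. The series
$[e_\beta\otimes x,F(u)]=\sum_j h_{j+1}u^j$ kills $w_\mu$, and its commutator
with $F(u)$ is $-2F'(u)$. Hence
$$(e_\beta\otimes x)\,F(u)^{q+1}w_\mu=-(q+1)\,\frac{d}{du}\,F(u)^qw_\mu.$$
For $q>l$ we have $F(u)^qw_\mu=0$, because $\mu-q\beta$ is conjugate under the
Weyl group to $\mu+(q-l)\beta$, which is not a weight of $W(\mu)$. By descending
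induction on $q$, the coefficient of $u^p$ in $F(u)^qw_\mu$ vanishes whenever
$p>l-q$.

Define a linear map $\psi:\CC[t_1,\dots,t_m]\to W(\mu)$ by
$$\psi(t_1^{a_1}\cdots t_m^{a_m})=f_{a_1}\cdots f_{a_m}w_\mu.$$
For $j\ge1$ we have $h_j\psi(Q)=-2\psi((t_1^j+\dots+t_m^j)Q)$. So the
symmetric polynomials killed by $\psi$ form an ideal $I$ in the ring of
symmetric polynomials. The complete symmetric polynomial $H_p$ is mapped to the
coefficient of $u^p$ in $F(u)^mw_\mu$. Since $s>l-m$, we get $H_p\in I$ for all
$p\ge s$. By the Jacobi--Trudi formula,
$$(t_1\cdots t_m)^s=\det(H_{s-i+j})_{1\le i,j\le m},$$
and the first row of this matrix lies in $I$. Thus $I$ contains
$(t_1\cdots t_m)^s$ and its multiple $P(t_1)\cdots P(t_m)$. The image of the
latter under $\psi$ is $(e_{-\beta}\otimes P)^mw_\mu$.
\end{proof}

\begin{prp}\label{prp_low}
The module $\mathcal F$ is a quotient of $D(k,\lambda)$.
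\end{prp}

\begin{proof}
We check the relations of Theorem~\ref{thm_m} on $\overline w$, where
$w=\bigotimes_i w_{\lambda^i}^{\otimes k}$. The vector $w$ is killed by
$e_\beta\otimes x^s$ and by $h\otimes x^s-k\sum_i\lambda^i(h)z_i^s$. Taking top
components gives the first two relations.

For the third, put $l_i=(\lambda^i,\beta)$. Write $s=s_1+\dots+s_n$ with
non-negative integers $s_i$, so that either all $s_i\le l_i$ or all
$s_i\ge l_i$. Then the numbers $m_i=\max(0,l_i-s_i)$ add up to
$m=\max(0,(\lambda,\beta)-s)$. Let $P=\prod_i(x-z_i)^{s_i}$. On
$\bigotimes_iW(\lambda^i)(z_i)^{\otimes k}$ the element $e_{-\beta}\otimes P$
acts as a sum of $kn$ commuting operators, one for each factor. By
Proposition~\ref{prp_sl2}, each of the $k$ operators attached to $z_i$ kills
$w$ when raised to the power $m_i+1$. By the pigeonhole principle,
$(e_{-\beta}\otimes P)^{km+1}w=0$. The top component of this relation is
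$(e_{-\beta}\otimes x^s)^{km+1}\overline w=0$.
\end{proof}

\begin{remark}
This subsection is a compressed form of known arguments. The vanishing of the
coefficients of $F(u)^qw_\mu$ is Garland's relation \cite{G}, \cite{CP}.
Demazure relations were deduced from it in \cite{CV}, and were checked on fusion
products in \cite[Section~3.5]{FoL2}. Encoding products of currents by
symmetric polynomials is also standard; compare \cite{FL2}.
\end{remark}

\subsection{Deformation of the cyclic vector}

Grade $K$ so that $v$ has degree $0$ and $\g\otimes x^p$ raises degrees by $p$.
Explicitly, a vector of weight $\gamma$ and $x$-degree $d$ in $L_1$ receives
the degree $d-(\lambda,\gamma)$. Let $\widehat K$ be the space of formal sums
of homogeneous vectors, one in each degree, that vanish in all large degrees.
The action of $\wg$ on $\widehat K$ extends to currents with coefficients in
$\CC((x^{-1}))$.

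\begin{dfn}
Put $v_z=e^Bv\in\widehat K$, where
$$B=-\sum_{i=1}^n\lambda^i\otimes\log\left(1-\frac{z_i}{x}\right)
=\sum_{i=1}^n\sum_{p\ge1}\frac{z_i^p}{p}\;\lambda^i\otimes x^{-p}.$$
\end{dfn}

Since $B$ lowers degrees, $v_z$ is well defined, and its top component is $v$.

\begin{prp}\label{prp_v}
For $b\in\b$ and $P\in\CC[x]$ we have
\begin{equation}\label{hw}
(b\otimes P)\,v_z=\sum_{i=1}^n\lambda^i(b)P(z_i)\,v_z.
\end{equation}
The module $M=U(\g[x])v_z$ is finite-dimensional, and for large $N$ it is a
module over the algebra \eqref{crt}.
\end{prp}

\begin{proof}
The commutation relations of $\wg$, with $c=1$, give
\begin{align*}
e^{-B}(h\otimes P)\,e^B&=h\otimes P+\sum_i\lambda^i(h)\bigl(P(z_i)-P(0)\bigr),\\
e^{-B}(e_\alpha\otimes P)\,e^B&=
e_\alpha\otimes x^{-(\lambda,\alpha)}P\prod_i(x-z_i)^{(\lambda^i,\alpha)}.
\end{align*}
By the definition of $K$, we have $(h\otimes P)v=\lambda(h)P(0)v$, and
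$e_\alpha\otimes x^{-(\lambda,\alpha)}\CC[x]$ kills $v$. So \eqref{hw} holds
for $b\in\h$, and $(e_\alpha\otimes P)v_z=0$ whenever
$P\prod_i(x-z_i)^{(\lambda^i,\alpha)}$ is a polynomial. For positive $\alpha$
this is always so, which proves \eqref{hw}. For negative $\alpha$ it is so if
$\pi$ divides $P$ and $N$ is large. Thus the ideal $\g\otimes\pi\CC[x]$ kills
$v_z$, and hence all of $M$.

By the Poincar\'e--Birkhoff--Witt theorem, $M$ now has finite-dimensional
weight spaces, and its weights are $\le\lambda$. Each homogeneous component of
$v_z$ is zero or a highest weight vector of weight $\lambda$ for $\g$. The root
vectors of $\g$ are locally nilpotent on $K$, since $L_1$ is integrable. Hence
$e_{-\beta}^{(\lambda,\beta)+1}v_z=0$ for positive $\beta$, and $U(\g)v_z$ is
finite-dimensional. Therefore $M$ is a sum of finite-dimensional $\g$-modules.
Its set of weights is then invariant under the Weyl group, and so is finite.
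\end{proof}

\begin{prp}\label{prp_up}
We have $\dim D(k,\lambda)\le\prod_{i=1}^n\dim W(\lambda^i)^{[k]}$.
\end{prp}

\begin{proof}
We claim that
$$\dim D(k,\lambda)\le\dim U(\g[x])\,v_z^{\otimes k}
\le\prod_i\dim U(\a_i)\,v_z^{\otimes k}\le\prod_i\dim W(\lambda^i)^{[k]}.$$

For the first inequality, use \eqref{dem} to choose homogeneous
$u_j\in U(\g[x])$ such that the vectors $u_jv^{\otimes k}$ form a basis of
$D(k,\lambda)$. These vectors are the top components of the vectors
$u_jv_z^{\otimes k}$, which are therefore linearly independent.

The second inequality holds because the summands $\a_i$ of \eqref{crt} commute.
Indeed, if $S_i\subset U(\a_i)$ and $S_iv_z^{\otimes k}$ spans
$U(\a_i)v_z^{\otimes k}$, then $S_1\cdots S_nv_z^{\otimes k}$ spans
$U(\g[x])v_z^{\otimes k}$.

For the third, let $\g[x]$ act on the finite-dimensional space $U(\a_i)v_z$
through the projection onto $\a_i$. This projection replaces $P$ by a
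polynomial that equals $P(z_i)$ at $z_i$ and vanishes at the other $z_j$. By
\eqref{hw}, the element $b\otimes P$ now multiplies $v_z$ by
$\lambda^i(b)P(z_i)$. By the definition of Weyl modules, $U(\a_i)v_z$ is a
quotient of $W(\lambda^i)(z_i)$. Hence $U(\a_i)v_z^{\otimes k}$ is a quotient
of $W(\lambda^i)^{[k]}(z_i)$.
\end{proof}

\begin{remark}
The vector $v_z$ itself is classical. Up to a scalar, it is the product of the
Frenkel--Kac vertex operators \cite{FK} with weights $\lambda^i$ at the points
$z_i$, applied to the vacuum. Geometrically it corresponds to the point
$\prod_i(x-z_i)^{\lambda^i}$ of the Beilinson--Drinfeld Grassmannian, whose
orbit is studied in \cite{Z} and \cite{DFF}. In \cite{Z} the multiplicativity of
dimensions is proved first and is then used to control the degeneration of this
orbit. We use the degeneration to bound the dimension.
\end{remark}

\subsection{The fusion theorem}

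\begin{theorem}\label{thm_main}
Let $\g$ be simple and simply-laced. For any $k\ge1$, any dominant
$\lambda^1,\dots,\lambda^n$ with sum $\lambda$ and any pairwise distinct
$z_1,\dots,z_n$, there are isomorphisms of graded $\g[x]$-modules
$$W(\lambda^1)^{[k]}*\dots*W(\lambda^n)^{[k]}(z_1,\dots,z_n)
\cong D(k,\lambda)\cong W(\lambda)^{[k]}.$$
So the fusion module is the same for all choices of the points.
\end{theorem}

\begin{proof}
Proposition~\ref{prp_low} gives a surjection $D(k,\lambda)\to\mathcal F$. It is
graded, since it matches the cyclic vectors, and it is bijective by
Proposition~\ref{prp_up}. The second isomorphism is the case $n=1$, $z_1=0$ of
the first.
\end{proof}

In particular, we recover both the hypothesis of \cite[Theorem~2.14]{FKL} and
the result of \cite{FoL1} on which its proof relies.

\begin{crl}
For dominant $\lambda$ and $\mu$ we have $W(\lambda)\cong D(1,\lambda)$ and
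$\dim D(k,\lambda+\mu)=\dim D(k,\lambda)\cdot\dim D(k,\mu)$. \qed
\end{crl}

\subsection{$sl_r$ case}

Let $V(\mu)$ be the irreducible $\g$-module of highest weight $\mu$, with
$\g\otimes x\CC[x]$ acting by zero.

\begin{crl}
For $\g=sl_r$ and fundamental weights $\omega_{i_1},\dots,\omega_{i_n}$ we have
$$V(k\omega_{i_1})*\dots*V(k\omega_{i_n})(z_1,\dots,z_n)
\cong D(k,\omega_{i_1}+\dots+\omega_{i_n}).$$
\end{crl}

\begin{proof}
Here $(\omega_i,\beta)\le1$ for all roots $\beta$. By Proposition~\ref{prp_sl2}
with $s=m=1$, the ideal $\g\otimes x\CC[x]$ kills $w_{\omega_i}$. So
$W(\omega_i)=V(\omega_i)$ and $W(\omega_i)^{[k]}=V(k\omega_i)$, and
Theorem~\ref{thm_main} applies.
\end{proof}

\section{Two-dimensional case}

\subsection{Deformed Weyl modules and Schubert varieties}

Let $V=\CC^r$, with first basis vector $v_1$, and put
$E_j=V\otimes(t^{-j}\CC[t]/\CC[t])$. The deformation of two-variable currents
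considered in \cite{FL3} and \cite{FKL} acts on $E_n$ through the span of the
operators
$$g\otimes t^a\,q(t\,\partial/\partial t),
\qquad g\in gl_r,\quad a\ge0,\quad q\ \text{a polynomial}.$$
The module $V_{(n)}\subset\bigwedge^nE_n$ is generated over this Lie algebra by
$\bigwedge_{j=1}^n v_1\otimes t^{-j}$.

For $\eta=(\eta_1<\dots<\eta_n)$ consider the Schubert variety of
$n$-dimensional subspaces that meet $\CC^{\eta_j}$ in dimension at least $j$
for each $j$. Let $R_\eta^k$ be the degree $k$ part of its coordinate ring in
the Pl\"ucker embedding.

\begin{prp}\cite{FKL}\label{prp_sch}
The space $V_{(n)}^{[k]}$ is dual to $R^k_{(r,2r,\dots,nr)}$.
\end{prp}

\begin{proof}
Polynomials in $t\,\partial/\partial t$ include the projections onto each
$V\otimes t^{-j}$. So our operators span the Lie algebra of the stabilizer of
the flag $E_1\subset\dots\subset E_n$. This group is connected, hence
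$V_{(n)}^{[k]}$ is spanned by the $k$-th powers of the points in the orbit of
the generator. The orbit consists of all $y_1\wedge\dots\wedge y_n$ with
$y_j\in E_j\setminus E_{j-1}$, and it is dense in the cone over the Schubert
variety. Thus a form of degree $k$ annihilates $V_{(n)}^{[k]}$ exactly when it
vanishes on that variety.
\end{proof}

\subsection{Dimension formula}

Like \cite{FKL}, we start from Hodge's classical postulation formula. In it
$\binom ab=0$ unless $0\le b\le a$.

\begin{theorem}\cite{HP}\label{thm_h}
We have $\dim R^k_\eta=\det\left(\binom{\eta_j+k-j}{i+k-j}\right)_{1\le i,j\le n}$.
\qed
\end{theorem}

\begin{theorem}\cite[Theorem~3.14]{FKL}
We have
$$\dim V^{[k]}_{(n)}=\prod_{j=1}^n\frac{(jr+k-j)!}{(jr-1)!}\cdot
\frac{(kr+jr-1)!}{(kr+jr-j)!}\cdot\frac{(j-1)!}{(k+j-1)!}.$$
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prp_sch} and Theorem~\ref{thm_h} with $\eta_j=jr$. The
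entries of the determinant, including the zero ones, are
$$\binom{jr+k-j}{i+k-j}=\frac{(jr+k-j)!}{(jr-1)!\,(k+n-j)!}\;p_i(j),$$
where
$$p_i(y)=\prod_{b=1}^{i-1}(ry-b)\prod_{a=i+1}^n(k+a-y).$$
The $p_i$ have degree $n-1$. The shift $y\mapsto y+k$ has determinant $1$ on
the space of polynomials of degree less than $n$, so
$\det(p_i(j))=\det(p_i(k+j))$. The last matrix is triangular, because
$p_i(k+j)=0$ for $j>i$. Its diagonal entries are
$$p_j(k+j)=\frac{(kr+jr-1)!}{(kr+jr-j)!}\,(n-j)!.$$
It remains to replace $j$ by $n+1-j$ in $\prod_j(n-j)!/(k+n-j)!$.
\end{proof}

\begin{remark}
As a count of plane partitions, this formula is due to Proctor and
Krattenthaler; see \cite{Kr1} and the historical comments in \cite{FKL}. The
entries $p_i(j)$ appear in \cite{FKL}, where the determinant is found by
locating its factors and computing its leading term. That determinant is also a
special case of Krattenthaler's lemma \cite{Kr1}, \cite[Lemma~3]{Kr2}, and
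specializing to a triangular matrix is a known way to find the constant in that
lemma. We only observe that here the specialization is a shift, so no factors
have to be located.
\end{remark}

\end{document}
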